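\documentclass[12pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{fullpage,mathtools,amssymb,booktabs}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\rk}{rk}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fG}{\mathfrak{G}}
\newcommand{\rD}{\mathrm{D}}
\newcommand{\rV}{\mathrm{V}}
\newcommand{\rN}{\mathrm{N}}
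\newcommand{\et}{\text{\rm\'et}}
\newcommand{\rig}{\mathrm{rig}}
\newcommand{\uni}{\mathrm{uni}}
\newcommand{\fppf}{\mathrm{fppf}}
\newcommand{\FC}{\mathbf{FC}}
\newcommand{\FMod}{\mathbf{FMod}}
\newcommand{\Mod}{\mathbf{Mod}}
\newcommand{\Rep}{\mathbf{Rep}}
\newcommand{\Isoc}{\mathbf{Isoc}^{\dagger}_{F}}

\begin{document}

\title{Cohomology Theories of Varieties via Fundamental Groupoids in Positive Characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kweon recovered the \'etale and de Rham cohomology of a smooth variety in characteristic $0$ from a single theory, built from the fundamental groupoids of its Zariski open subsets, and conjectured that Nori's groupoid does the same for \'etale and $p$-adic cohomology. We extend the theorem to characteristic $p$ and disprove the conjecture.

A groupoid defined by overconvergent isocrystals, with commutative formal groups as coefficients, unifies the \'etale and rigid cohomology of smooth varieties. Nori's groupoid with finite coefficients gives flat cohomology, on all varieties, and no choice of coefficient makes Kweon's candidate a Weil cohomology theory. A normal affine surface shows that the de Rham and rigid comparison theorems fail without smoothness.
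\end{abstract}

\maketitle

\section{Introduction}

Fix a variety $X$ over a field $k$. To a fundamental groupoid functor $\fG$ and a category of coefficients, Kweon \cite{Kweon} attaches a theory of Zariski sheaves whose sections over an open subset $U$ form a $\fG(U)$-module. Deriving the functor
\[ \cM \mapsto \cM(X)^{\fG(X)} \]
gives a cohomology theory. The main result \cite[Theorem~1.5]{Kweon} concerns the Tannaka groupoid of regular singular connections, with commutative formal groups as coefficients. If $X$ is smooth and $k$ is algebraically closed of characteristic $0$, the cohomology is a formal group whose discrete part $\rD$ is \'etale cohomology and whose vector space part $\rV$ is de Rham cohomology. In characteristic $p$, Kweon conjectures that Nori's groupoid plays the same role, with a $p$-adic Weil cohomology in place of de Rham cohomology.

We show that the restriction on the characteristic can be removed, although not by means of Nori's groupoid, and that smoothness cannot be removed. Our comparison theorems are listed below.

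\begin{table}[htpb]
\centering
\begin{tabular}{cccc}
\toprule
\textbf{Groupoid} & \textbf{Coefficients} & \textbf{Cohomology} & \textbf{Varieties}\\
\midrule
overconvergent & vector spaces & rigid & smooth\\
overconvergent & commutative formal groups & \'etale $+$ rigid & smooth\\
Nori & finite commutative group schemes & flat & all\\
\bottomrule
\end{tabular}
\end{table}

Suppose that $k$ is perfect of characteristic $p$, and put $K=\Frac W(k)$. Let $\Isoc(U)$ be the category of overconvergent isocrystals on $U$ whose irreducible constituents admit a Frobenius structure. If $k$ is algebraically closed, this category has a Tannaka groupoid $\Pi_1^\dagger(U)$. Commutative formal groups over an algebraic closure $\overline K$ of $K$ then give a cohomology theory $H^\bullet_\uni(X,-)$.

\begin{theorem}[see Theorem~\ref{thm:uni}]\label{intro:uni}
Suppose that $k$ is algebraically closed of characteristic $p$ and that $X$ is smooth. For every torsion abelian group $D$ and every $i\ge0$, there are natural isomorphisms
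\[ \rD\bigl(H^i_\uni(X,\underline{\underline D})\bigr)\cong H^i(X_\et,D)
\quad\text{and}\quad
\rV\bigl(H^i_\uni(X,\underline{\mathbb G_a^\vee})\bigr)\cong H^i_\rig(X)\otimes_K\overline K. \]
\end{theorem}

The group $D$ may have $p$-torsion, and nonconstant coefficients are allowed. For proper $X$, the last group is crystalline cohomology tensored with $\overline K$. The geometric input is the following.

\begin{theorem}[see Theorem~\ref{thm:kpi1}]\label{intro:kpi1}
Suppose that $k$ is perfect of characteristic $p$ and that $X$ is smooth and affine. For $M\in\Isoc(X)$ and $i\ge0$,
\[ \Ext^i_{\Ind\Isoc(X)}(\cO,M)\cong H^i_\rig(X,M). \]
\end{theorem}

This is an analogue of Achinger's theorem \cite{Achinger} that connected affine $\mathbb F_p$-schemes are \'etale $K(\pi,1)$ spaces. We follow Achinger in reducing to affine space and looking for a family of curves with constant Swan conductor. In place of the characteristic cycle used there, we use the explicit family $t\mapsto (t(y_j+tv_j)^q)_j$ and Kedlaya's semistable reduction theorem \cite{KedSS}. Lazda's local acyclicity theorem \cite{LazAcyc} then applies. The idea of killing classes with the relative cohomology of a family of curves is due to Beilinson \cite{Beilinson} and Nori \cite{NoriCons}.

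Now let $H^\bullet_\rN(X,-)$ be the theory attached in \cite[\S8]{Kweon} to Nori's groupoid and commutative formal groups over $k$.

\begin{theorem}[see Theorem~\ref{thm:flat}]\label{intro:flat}
Suppose that $k$ is algebraically closed of characteristic $p$. For every variety $X$, every finite commutative $k$-group scheme $M$ and every $i\ge0$,
\[ \rD\bigl(H^i_\rN(X,\underline M)\bigr)\cong H^i(X_\fppf,M). \]
\end{theorem}

Kweon's conjecture \cite[\S8]{Kweon} asserts that, when $M$ is the formal group $\mathrm{CW}$ of Witt covectors, the groups
\begin{equation}\label{eq:candidate}
\Bigl(\varprojlim_n H^i_\rN(X,\underline M)[p^n](k)\Bigr)[1/p]
\end{equation}
form a Weil cohomology theory of smooth projective varieties. We understand the pullback maps to be the natural ones, induced by pullback of torsors.

\begin{theorem}[see Theorem~\ref{thm:conj}]\label{intro:conj}
The conjecture is false over every perfect field of characteristic $p$. It remains false if $\mathrm{CW}$ is replaced by any other commutative formal group.
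\end{theorem}

Finally, consider singular varieties. Over $\mathbb C$, the groupoid used by Kweon is the pro-algebraic completion of the topological fundamental groupoid. This description needs no smoothness, so the resulting theory $H^\bullet_{\mathrm{alg}}$ with vector space coefficients is defined on all complex varieties. Likewise, $\Isoc$ defines a theory $H^\bullet_\dagger$ on all varieties in characteristic $p$.

\begin{theorem}[see Theorem~\ref{thm:sing}]\label{intro:sing}
Let $X$ be a small affine neighborhood of the origin in the surface $xyz+x^4+y^4+z^4=0$. Then $X$ is normal, and the comparison maps
\[ H^2_{\mathrm{alg}}(X,\underline{\mathbb C})\to H^2(X^{\mathrm{an}},\mathbb C)\quad(k=\mathbb C),
\qquad H^2_\dagger(X,\underline K)\to H^2_\rig(X)\quad(k=\mathbb F_p) \]
are not surjective.
\end{theorem}

The first target is the algebraic de Rham cohomology of $X$ \cite{Hartshorne}. Thus Theorems~1.4 and~1.5 of \cite{Kweon} do not extend to normal surfaces.

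Section~\ref{sec:notation} recalls Kweon's formalism, and Section~\ref{sec:formal} reduces comparison theorems to a local criterion. Section~\ref{sec:over} verifies the criterion for rigid cohomology. Section~\ref{sec:uni} constructs the unified theory. Section~\ref{sec:nori} treats Nori's groupoid, and Section~\ref{sec:sing} treats the singular surface. Section~\ref{sec:questions} lists what remains open.

\section{Notation}\label{sec:notation}

Varieties are reduced, separated and of finite type over $k$. In characteristic $p$, the field $k$ is perfect and $F$ denotes Frobenius. For a vector $b=(b_j)$, we put $b^{(q)}=(b_j^q)$.

An \emph{SC5 category} $\cT$ on $X$ \cite[\S4]{Kweon} consists of locally finitely presentable abelian categories $\cT(U)$, for the open subsets $U$ and for an added terminal object $*$, together with exact restriction functors whose right adjoints exist and commute with filtered colimits. Without the condition on filtered colimits, it is an \emph{SC4 category}. The category $\cT(*)$ is the \emph{coefficient category}, and the right adjoint $\cT(U)\to\cT(*)$ is written $N\mapsto N^{\fG(U)}$. A presheaf is a family $\cM(U)\in\cT(U)$ with transitive maps $\cM(U)|_V\to\cM(V)$. We use the following results of \cite[\S\S4.2, 4.3, 4.5]{Kweon}.
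\begin{itemize}
\item Presheaves and sheaves form Grothendieck categories. Sheafification $(-)^\#$ is exact and is a transfinite iterate of the plus construction.
\item The functor $\cM\mapsto\cM(U)$ has an exact left adjoint, on presheaves and on sheaves. So does the functor that sends a sheaf $\cM$ to the sheaf $U\mapsto\cM(U)^{\fG(U)}$. Hence these functors preserve injectives.
\end{itemize}
The derived functors of $\cM\mapsto\cM(X)^{\fG(X)}$ on sheaves are written $H^i_\cT(X,-)$. For $M$ in $\cT(X)$ or $\cT(*)$, we let $\underline M$ be the sheaf associated with $U\mapsto M|_U$.

The category of commutative formal groups over a field is $\FC$. For $M\in\FC$, the group $\rD(M)=\Hom(\underline{\mathbb Z},M)$ is the group of rational points, and $\rV(M)=\Hom(\mathbb G_a^\vee,M)$. For an affine group or groupoid scheme $G$, the category $\FMod(G)$ of \emph{formal $G$-modules} consists of the Cartier duals of commutative affine group schemes with a right $G$-action. For a transitive groupoid, it is equivalent to $\FMod$ of the vertex group at any rational point \cite[\S7.1]{Kweon}.

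\section{Formalization}\label{sec:formal}

In this section, $\cT$ is an SC5 category on a variety $X$ with locally Noetherian fibers. Its coefficient category is either the category of vector spaces over a field of characteristic $0$, or $\FC$ over an algebraically closed field. In the first case, let $\rD$ be the forgetful functor to abelian groups. In both cases, $\rD$ is exact, commutes with filtered colimits and has an exact left adjoint. Put
\[ \Gamma_U(N)=\rD\bigl(N^{\fG(U)}\bigr). \]
Filtered colimits of injectives in $\cT(U)$ are injective, so the functors $R^a\Gamma_U$ commute with filtered colimits. Restriction preserves finitely presentable objects, which are the Noetherian ones.

\subsection{From Groupoid Cohomology to Sheaf Cohomology}

\begin{lemma}\label{lem:zero}
Let $\cP$ be a presheaf with $\cP^\#=0$, and let $N\subseteq\cP(U)$ be Noetherian. Then $U$ is covered by open subsets $V$ such that $N|_V\to\cP(V)$ is zero.
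\end{lemma}

\begin{proof}
We show by induction on the ordinal $\beta$ that a map from a finitely presentable object to $\cP(U)$ is locally zero if it vanishes in the $\beta$-th iterate $\cP^{(\beta)}(U)$ of the plus construction. If $\beta$ is a limit, the map vanishes at an earlier stage. If $\beta=\gamma+1$, then $\cP^{(\beta)}(U)$ is a filtered colimit over open covers, so the map vanishes in $\cP^{(\gamma)}(V)$ for all members $V$ of some cover. In both cases the inductive hypothesis applies.
\end{proof}

\begin{lemma}\label{lem:hyper}
Let $\cM\to\cJ^\bullet$ be a resolution of presheaves in which every $\cJ^j(U)$ is injective. Then $\rD(H^i_\cT(X,\cM^\#))$ is the $i$-th Zariski hypercohomology group of the complex of sheaves associated with $U\mapsto\Gamma_U(\cJ^\bullet(U))$.
\end{lemma}

\begin{proof}
Take an injective resolution of sheaves $\cM^\#\to\cI^\bullet$. The abelian sheaves $U\mapsto\Gamma_U(\cI^j(U))$ are injective, so the assertion holds with $\cI^\bullet$ in place of $\cJ^\bullet$. The $\cI^j$ are also injective presheaves, so there is a map $\cJ^\bullet\to\cI^\bullet$ under $\cM$. Its cone $\mathcal Q^\bullet$ has injective sections, and the cohomology presheaves $\cP^b$ of $\mathcal Q^\bullet$ have zero sheafification. There are spectral sequences
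\[ R^a\Gamma_U(\cP^b(U))\Rightarrow H^{a+b}\bigl(\Gamma_U(\mathcal Q^\bullet(U))\bigr), \]
compatible with restriction. Each class on the left comes from a Noetherian subobject of $\cP^b(U)$, so it vanishes locally by Lemma~\ref{lem:zero}. Hence $U\mapsto\Gamma_U(\mathcal Q^\bullet(U))$ has acyclic stalks.
\end{proof}

\subsection{Comparison Theorem}

\begin{definition}
A \emph{comparison datum} consists of the following.
\begin{enumerate}
\item Serre subcategories $\cC(U)\subseteq\cT(U)$ of Noetherian objects, stable under restriction, such that injective objects of $\Ind\cC(U)$ remain injective in $\cT(U)$.
\item Exact functors $R\Gamma(U,-)$ from $\cC(U)$ to complexes of abelian groups in degrees $\ge0$, with transitive restriction maps and with cohomology $H^i(U,-)$. We require that $V\mapsto R\Gamma(V,N|_V)$ have the Mayer--Vietoris property for $N\in\cC(U)$.
\item Isomorphisms $H^0(U,-)\cong\Gamma_U$ compatible with restriction.
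\end{enumerate}
A class in $H^i(U,N)$ is \emph{effaceable} if some monomorphism $N\to N'$ in $\cC(U)$ kills it. It is \emph{locally effaceable} if it is effaceable on a neighborhood of each closed point of $U$.
\end{definition}

We extend $R\Gamma(U,-)$ to $\Ind\cC(U)$ by filtered colimits. For $M\in\Ind\cC(X)$, choose an injective resolution $\cJ^\bullet$ of $U\mapsto M|_U$ among presheaves with values in $\Ind\cC$. We get maps of presheaves of complexes
\begin{equation}\label{eq:zigzag}
\Gamma_U(\cJ^\bullet(U))\longrightarrow\operatorname{Tot}R\Gamma(U,\cJ^\bullet(U))\xleftarrow{\ \sim\ }R\Gamma(U,M|_U).
\end{equation}
By the Mayer--Vietoris property and \cite{BG}, the hypercohomology of the last one is $H^\bullet(X,M)$. Lemma~\ref{lem:hyper} therefore gives a natural \emph{comparison map}
\[ c\colon\rD\bigl(H^i_\cT(X,\underline M)\bigr)\to H^i(X,M). \]

\begin{theorem}\label{thm:criterion}
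\leavevmode
\begin{enumerate}
\item If all classes in $H^a(U,N)$ are locally effaceable for all $a>0$, all $U$ and all $N\in\cC(U)$, then $c$ is always bijective.
\item If $M\in\cC(X)$ and $i>0$, then every class in the image of $c$ is locally effaceable.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) A class in $H^a(U,\cJ^j(U))$ with $a>0$ comes from some $N\subseteq\cJ^j(U)$ in $\cC(U)$. Near a given closed point, it is killed by a monomorphism $N|_V\to N'$. The map $N|_V\to\cJ^j(V)$ extends to $N'$, so the class dies in $H^a(V,\cJ^j(V))$. Thus the first map in \eqref{eq:zigzag} is a quasi-isomorphism on stalks at closed points. This suffices, since $X$ is Jacobson.

(2) Near any point, a class in the image of $c$ comes from $H^i(\Gamma_U(\cJ^\bullet(U)))$. Apply the projection $\cJ^\bullet\to\cJ^0$ to \eqref{eq:zigzag}. Since $\Gamma_U(\cJ^0(U))$ lies in degree $0$, the class dies in $H^i(U,\cJ^0(U))$. It then dies in a subobject of $\cJ^0(U)$ that lies in $\cC(U)$ and contains $M|_U$.
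\end{proof}

\section{Overconvergent Theory}\label{sec:over}

In this section, $k$ is any perfect field of characteristic $p$. A Frobenius structure on an isocrystal $M$ is an isomorphism $F^{m*}M\cong M$ for some $m\ge1$. Among overconvergent isocrystals, $\Isoc(U)$ is closed under subquotients, extensions, tensor products, duals, pullbacks and finite \'etale direct images. Its objects have finite length. We refer to \cite{LeStum} and \cite[\S1]{LazAcyc} for background. The functor $F^*$ is an autoequivalence \cite{LazDesc}.

\subsection{Comparison with Rigid Cohomology}

The categories $\Ind\Isoc(U)$ form an SC5 category with $K$-vector spaces as coefficients. We write $H^\bullet_\dagger(X,-)$ for its cohomology. Rigid cohomology gives a comparison datum with $\cC=\Isoc$. To obtain functorial complexes, realize all isocrystals using one simplicial frame attached to an affine cover of $X$, and take Godement resolutions of their de Rham complexes.

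\begin{theorem}\label{thm:kpi1}
If $X$ is smooth and affine and $M\in\Isoc(X)$, then every class in $H^i_\rig(X,M)$ with $i>0$ is effaceable.
\end{theorem}

The proof occupies the next two subsections. The theorem implies that the $\delta$-functor $H^\bullet_\rig(X,-)$ on $\Ind\Isoc(X)$ vanishes on injectives in positive degrees, which is Theorem~\ref{intro:kpi1}. With Theorem~\ref{thm:criterion}(1), it also gives the following.

\begin{theorem}[Overconvergent to Rigid Comparison]\label{thm:rigid}
For every smooth variety $X$, every $M\in\Ind\Isoc(X)$ and every $i\ge0$, the map $H^i_\dagger(X,\underline M)\to H^i_\rig(X,M)$ is bijective.
\end{theorem}

\subsection{A Contraction of Affine Space}

Let $n\ge1$. We identify $\Isoc(\A^n)$ with the category of finite modules with integrable connection over $K\langle y_1,\dots,y_n\rangle^\dagger$ whose irreducible constituents admit Frobenius structures \cite[\S1]{LazAcyc}. Such modules are projective, and their de Rham complexes compute rigid cohomology. We use three known results.

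\begin{theorem}[Kedlaya, {\cite[Theorem~2.4.4]{KedSS}}]\label{thm:ss}
For an overconvergent $F$-isocrystal on $\A^n$, there is a generically \'etale alteration $Z\to\A^n$ such that the pullback extends to a log-isocrystal with nilpotent residues on a smooth compactification of $Z$ with normal crossings boundary. In particular, its pullback to any smooth curve mapping to $Z$ has irregularity zero at every boundary point.
\end{theorem}

\begin{theorem}[Christol--Mebkhout; see {\cite[\S4.3]{KedWeil}}]\label{thm:gos}
If $Y$ is a smooth affine curve over an algebraically closed field and $M\in\Isoc(Y)$ has constant rank, then $\rk(M)\chi(Y)-\chi(Y,M)$ is the sum of the irregularities of $M$ at the boundary points.
\end{theorem}

\begin{theorem}[Lazda, main theorem of {\cite[\S3]{LazAcyc}}]\label{thm:lazda}
Let $N\in\Isoc(\A^n\times\A^1)$, and let $t$ be the last coordinate. Suppose that $N$ has the same irregularity at $t=\infty$ on all geometric fibers over $\A^n$. Then the kernel and cokernel of $\nabla_t\colon N\to N$ belong to $\Isoc(\A^n)$.
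\end{theorem}

For a power $q>1$ of $p$ and a vector $v\in k^n$, define
\[ e\colon\A^n\times\A^1\to\A^n,\qquad e(y,t)=t\,(y+tv)^{(q)}. \]
This map is constant at $t=0$. At $t=1$, it is a translation followed by a power of the relative Frobenius. We write $e_y=e(y,-)$. The next two lemmas control the ramification of isocrystals along the curves $e_y$.

\begin{lemma}\label{lem:krasner}
Let $Z\to\A^n$ be a generically \'etale alteration. There are a finite \'etale surjection $f\colon X'\to\A^n$ and a homogeneous polynomial $h\ne0$ of positive degree with the following property. Let $\Lambda\supseteq k$ be a complete discretely valued field, with $k$ trivially valued, and let $\xi\in\Lambda^n$ satisfy
\[ R\coloneqq\max_j|\xi_j|>1\quad\text{and}\quad|h(\xi)|=R^{\deg h}. \]
If $\xi$ lifts to $X'(\Lambda)$, then it lifts to a $\Lambda$-point of the \'etale locus of $Z\to\A^n$.
\end{lemma}

\begin{proof}
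Choose a monic $P\in k[x_1,\dots,x_n][T]$ of degree $d\ge1$ and a nonzero multiple $g$ of its discriminant such that $\Spec k[x][1/g][T]/(P)$ is open in $Z$. Let $h$ be $x_1$ times the leading form of $g$. Let $c\ge1$ bound the degrees of the coefficients of $P$, and fix $m>c+2cd^2$. Define $X'$ by
\[ \bigl(x_1^{md}P(T/x_1^m)\bigr)^p+T=0. \]
This equation is monic in $T$ with derivative $1$, so $X'\to\A^n$ is finite \'etale and surjective.

The hypothesis gives $|\xi_1|=R$ and $|g(\xi)|=R^{\deg g}$. Hence every factor of $g$, in particular the discriminant, has absolute value at least $1$ at $\xi$. The roots $\alpha_1,\dots,\alpha_d$ of $P$ at $\xi$ satisfy $|\alpha_i|\le R^c$, and so $|\alpha_i-\alpha_j|\ge R^{-cd^2}$ for $i\ne j$. For $\beta_i=\xi_1^m\alpha_i$, we get
\[ |\beta_i|\le R^{m+c},\qquad|\beta_i-\beta_j|\ge R^{m-cd^2}. \]
A lift of $\xi$ to $X'$ is an element $\theta\in\Lambda$ with $\prod_i(\theta-\beta_i)^p=-\theta$. If $|\theta|>R^{m+c}$, the left side would have absolute value $|\theta|^{pd}>|\theta|$. Thus $|\theta|\le R^{m+c}$, and for some $i$,
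\[ |\theta-\beta_i|\le R^{(m+c)/2}<R^{m-cd^2}. \]
Krasner's lemma gives $\beta_i\in\Lambda$. Then $\alpha_i\in\Lambda$ is the required lift.
\end{proof}

\begin{lemma}\label{lem:euler}
Let $f\colon X'\to\A^n$ be finite \'etale. There are a power $q>1$ of $p$ and a dense open $B\subseteq\A^n$ such that, for every $v\in B(k)$, the curves $Y_y=e_y^*X'$ have the same Euler characteristic for all geometric points $y$ of $\A^n$. The same $q$ and $B$ work over every finite extension of $k$.
\end{lemma}

\begin{proof}
Let $\kappa=k(b_1,\dots,b_n)$. Pull back $X'$ along the map $\A^1_\kappa\to\A^n$ given by $s\mapsto sb$. Over the perfect closure of $\kappa$, this curve has a smooth compactification with \'etale boundary, and these are defined over $\kappa^{1/q}$ for some $q>1$. After renaming the variables, the pullback along $s\mapsto sb^{(q)}$ therefore has residue fields separable over $\kappa$ at all places above $s=\infty$. This remains true after substituting $s=t^{q+1}$, since adjoining a root of order prime to $p$ is a tamely ramified extension.

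Put $\nu(b,t)=t^{q+1}b^{(q)}$, and let $S$ be the normalization of $\A^n\times\PP^1$ in $\nu^*X'$. Let $D=\A^n\times\{\infty\}$, and let $D'\subset S$ be its reduced preimage. Over some open neighborhood $\Omega$ of the generic point of $D$, the following hold:
\begin{itemize}
\item $S$ is finite locally free, with discriminant ideal $(t^{-\delta})$ for some $\delta\ge0$;
\item $D'$ is a Cartier divisor in $S$, and is \'etale over $D$ of some degree $r$.
\end{itemize}
Define $B$ by $B\times\{\infty\}=\Omega\cap D$.

Let $v\in B(k)$, and put $\gamma_y(t)=(v+y/t,\,t)$ for $t\in\PP^1\setminus\{0\}$. Then $\nu\circ\gamma_y=e_y$, and $\gamma_y^{-1}(D)$ is the reduced point $\infty$, which maps to $(v,\infty)\in\Omega$. Near $\infty$, the curve $\gamma_y^*S$ is finite and flat. Its locally principal subscheme $\gamma_y^*D'$ is a geometric fiber of $D'\to D$, so it consists of $r$ reduced points. Hence $\gamma_y^*S$ is regular above $\infty$, and there it is the smooth compactification of $Y_y$. Discriminants commute with base change, so the Riemann--Hurwitz formula gives
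\[ \chi(Y_y)=2\deg f-\delta-r.\qedhere \]
\end{proof}

The last paragraph is a form of the known constancy of Swan conductors on transversal curves when the ramification is not fierce; compare \cite[\S3.1]{Achinger}.

\begin{proposition}\label{prop:coker}
Let $M\in\Isoc(\A^n)$. After a finite extension of $k$, one can choose $q$ and $v$ so that the cokernel of $\nabla_t$ on $e^*M$ belongs to $\Isoc(\A^n)$.
\end{proposition}

\begin{proof}
Choose an overconvergent $F$-isocrystal having every constituent of $M$ as a summand. Let $Z$ be given by Theorem~\ref{thm:ss}, then $f$ and $h$ by Lemma~\ref{lem:krasner}, and then $q$ and $B$ by Lemma~\ref{lem:euler}. After a finite extension of $k$, there is $v\in B(k)$ with $h(v^{(q)})\ne0$.

Let $y$ be a geometric point, and let $\Lambda$ be the completed local field of $Y_y$ at a boundary point. In $\Lambda$ we have $|t|>1$. The point $\xi=t^{q+1}(v+y/t)^{(q)}$ therefore satisfies the hypotheses of Lemma~\ref{lem:krasner}, with $R=|t|^{q+1}$, and so it lifts to the \'etale locus of $Z$. The pullback of this locus to $Y_y$ is thus a smooth curve mapping to $Z$ that has a boundary point with local field $\Lambda$. By Theorem~\ref{thm:ss}, the irregularity of $M$ over $\Lambda$ is zero. Theorem~\ref{thm:gos} now gives
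\[ \chi(\A^1,e_y^*f_*f^*M)=\chi(Y_y,M)=\rk(M)\chi(Y_y), \]
which is independent of $y$. By Theorem~\ref{thm:gos} for $\A^1$, the isocrystal $e^*f_*f^*M$ satisfies the hypothesis of Theorem~\ref{thm:lazda}. It has $e^*M$ as a direct summand.
\end{proof}

\subsection{\texorpdfstring{Overconvergent $K(\pi,1)$ Varieties}{Overconvergent K(pi,1) Varieties}}

\begin{lemma}\label{lem:cover}
Let $f\colon X'\to X$ be a finite \'etale surjection, and let $i>0$. A class $\alpha\in H^i_\rig(X,M)$ is effaceable if $f^*\alpha$ is. If all classes of degree $i$ on $X$ are effaceable, then so are all classes of degree $i$ on $X'$.
\end{lemma}

\begin{proof}
We have $H^i_\rig(X',N)=H^i_\rig(X,f_*N)$. If $f^*M\hookrightarrow N$ kills $f^*\alpha$, then $M\hookrightarrow f_*N$ kills $\alpha$. Conversely, a class in $H^i_\rig(X',N)$ is the image of $f^*\beta$ under $f^*f_*N\to N$, for some $\beta\in H^i_\rig(X,f_*N)$. Pull back a monomorphism killing $\beta$, and push it out along $f^*f_*N\to N$.
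\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:kpi1}]
First let $X=\A^n$. By Lemma~\ref{lem:cover}, we may extend $k$ finitely and choose $e$ as in Proposition~\ref{prop:coker}. Lift $e$ to $W(k)$ by the same formula. Put $N=e^*M$ and $\epsilon=e(-,1)$, and define
\[ H=N/\nabla_t\bigl(t(t-1)N\bigr). \]
This is a $K\langle y\rangle^\dagger$-module with an integrable connection $\nabla_y$. The exact sequence
\[ N/t(t-1)N\xrightarrow{\ \nabla_t\ }H\longrightarrow N/\nabla_tN\longrightarrow0 \]
shows that $H\in\Isoc(\A^n)$, since its first term is $N|_{t=0}\oplus N|_{t=1}$.

The operator $\nabla_t$ is injective on $tN$. Indeed, $\bigcap_jt^jN=0$ by Krull's theorem, and $\nabla_t(t^ju)\equiv jt^{j-1}u$ modulo $t^jN$. Hence $\nabla_t$ induces a horizontal monomorphism
\[ \iota\colon\epsilon^*M=tN/t(t-1)N\hookrightarrow H. \]

Let $\alpha$ be a closed $i$-form with values in $M$, where $i>0$. Write $e^*\alpha=\omega+dt\wedge\eta$, where $\omega$ and $\eta$ involve only the $dy_j$. Since $e(-,0)$ is constant, the coefficients of $\omega$ lie in $tN$. Moreover, $\omega|_{t=1}=\epsilon^*\alpha$. Since $e^*\alpha$ is closed, $\nabla_t\omega=\nabla_y\eta$. Therefore $\iota(\epsilon^*\alpha)=\nabla_y\eta$ is exact in the de Rham complex of $H$.

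Up to an automorphism of the scheme $\A^n$, the map $\epsilon$ is a power of Frobenius. So $\epsilon^*$ is an autoequivalence of $\Isoc(\A^n)$, and $\iota$ is the pullback of a monomorphism $M\to M'$. The lift of $\epsilon$ is finite and flat, so the trace map shows that $\epsilon^*$ is injective on cohomology. Thus $M\to M'$ kills the class of $\alpha$.

Next suppose that $X$ is affine and \'etale over $\A^n$. By \cite[\S5]{Achinger}, every such variety admits a finite \'etale map to $\A^n$. The theorem for $X$ follows from Lemma~\ref{lem:cover}.

In general, take a closed embedding $X\subseteq\A^n$ and a splitting $T_{\A^n}|_X=T_X\oplus\mathcal N$. The map $(x,u)\mapsto x+u$ from the total space of $\mathcal N$ to $\A^n$ is \'etale along the zero section. Its \'etale locus $X'$ is the nonvanishing locus of the Jacobian, so $X'$ is affine and the theorem holds for it. The projection $\rho\colon X'\to X$ has a section $s$. If $\rho^*M\hookrightarrow N'$ kills $\rho^*\alpha$, then $M\hookrightarrow s^*N'$ kills $\alpha$.
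\end{proof}

\section{Unified Theory}\label{sec:uni}

In this section, $k$ is algebraically closed of characteristic $p$, and $X$ is smooth. Each $x\in U(k)$ gives a fiber functor $\omega_x$ from $\Isoc(U)$ to $K$-vector spaces. Let $\Pi_1^\dagger(U)$ be the groupoid scheme whose objects are the points of $U(k)$ and whose arrows are the tensor isomorphisms between these functors. Its vertex groups $\pi_1^\dagger(U,x)$ are affine group schemes over $K$.

\subsection{Decomposition of Groupoid Modules}

The following statement is of the kind proved by Crew \cite{CrewMono}. We include a proof for our category.

\begin{proposition}\label{prop:pi0}
If $U$ is connected, the maximal profinite quotient of $\pi_1^\dagger(U,x)$ is the constant group $\pi_1^\et(U,x)$, naturally in $(U,x)$.
\end{proposition}

\begin{proof}
A connected Galois cover $f\colon U'\to U$ with group $\Gamma$ gives a tensor functor $V\mapsto(V\otimes f_*\cO)^\Gamma$. By descent, it identifies the finite-dimensional representations of $\Gamma$ with the objects of $\Isoc(U)$ that are constant on $U'$. These are closed under subobjects. We obtain a natural faithfully flat map $\pi_1^\dagger(U,x)\to\pi_1^\et(U,x)$.

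Conversely, let $\mathcal S\subseteq\Isoc(U)$ be the category of representations of a finite quotient. It is semisimple with finitely many simple objects, so some $F^{m*}$ preserves it. This semilinear tensor autoequivalence is compatible with $\omega_x$. Hence the regular representation $\mathcal A\in\mathcal S$ has a Frobenius structure compatible with its algebra structure. At each closed point, the slope decomposition is a grading of the \'etale $K$-algebra given by the fiber of $\mathcal A$. Homogeneous elements of nonzero slope are nilpotent, hence zero. Thus $\mathcal A$ is unit-root.

Unit-root convergent $F^m$-isocrystals are tensor equivalent to continuous representations of $\pi_1^\et(U,x)$ over $\mathbb Q_{p^m}$ \cite[Theorem~2.1]{CrewRep}. Under this equivalence, $\mathcal A$ corresponds to an action by automorphisms of a finite \'etale algebra, and such an action has finite image. So $\mathcal A$ becomes constant on a finite \'etale cover as a convergent $F^m$-isocrystal. On a smooth variety, overconvergent $F^m$-isocrystals embed fully faithfully into convergent ones \cite{KedFF}. Hence $\mathcal A$, and with it every object of $\mathcal S$, becomes constant on that cover.
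\end{proof}

Put $L=\overline K$, and let $\FMod_X^\dagger$ have fibers $\FMod(\Pi_1^\dagger(U)_L)$. For an affine group scheme $G$ over $L$ with profinite completion $\widehat G$, there is an equivalence
\[ \Xi\colon\Mod(\widehat G)\times\Rep(G)\xrightarrow{\ \sim\ }\FMod(G), \]
whose inverse is $(\rD,\rV)$ on underlying formal groups \cite[\S7.3]{Kweon}. Here $\Mod$ denotes discrete modules. The equivalence comes from the canonical splitting of a commutative affine group into multiplicative and unipotent parts, so it is compatible with restriction and change of base point. Groups of components commute with extension of scalars. Proposition~\ref{prop:pi0} therefore gives
\begin{equation}\label{eq:decomp}
\Xi\colon\Mod(\Pi_1^\et(U))\times\Rep(\Pi_1^\dagger(U)_L)\xrightarrow{\ \sim\ }\FMod_X^\dagger(U),
\end{equation}
compatibly with restriction and with trivial modules. In particular, $\FMod_X^\dagger$ is an SC5 category with coefficient category $\FC$ over $L$. We denote its cohomology by $H^\bullet_\uni(X,-)$.

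\subsection{Decomposition of Cohomology Groups}

\begin{theorem}[Comparison Theorem]\label{thm:uni}
Let $\mathcal D$ be a filtered colimit of finite locally constant abelian sheaves on $X_\et$, let $\mathcal V\in\Ind\Isoc(X)$, and put $M=\Xi(\mathcal D,\mathcal V\otimes_KL)$. For every $i\ge0$, there are natural isomorphisms
\[ \rD\bigl(H^i_\uni(X,\underline M)\bigr)\cong H^i(X_\et,\mathcal D)
\quad\text{and}\quad
\rV\bigl(H^i_\uni(X,\underline M)\bigr)\cong H^i_\rig(X,\mathcal V)\otimes_KL. \]
\end{theorem}

\begin{proof}
By \eqref{eq:decomp}, the category of sheaves is a product of two categories, and the functor of invariant sections respects this product. Thus $\rD(H^i_\uni)$ and $\rV(H^i_\uni)$ are the cohomology groups of the two factors. For the first factor, the comparison with \'etale cohomology holds on every Noetherian $\mathbb F_p$-scheme \cite[\S5.2]{Kweon}.

For the second factor, forget the $L$-structure to regard a representation of $\Pi_1^\dagger(U)_L$ as an object of $\Ind\Isoc(U)$. Rigid cohomology then gives a comparison datum on the finite-dimensional representations. Let $U$ be affine and connected, and put $G=\pi_1^\dagger(U,x)$. Every representation of $G_L$ embeds in a sum of copies of $\cO(G)\otimes_KL$. This sum is injective as a representation of $G$, so its higher rigid cohomology vanishes by Theorem~\ref{thm:kpi1}. Hence Theorem~\ref{thm:criterion}(1) applies. Finally, $H^i_\rig(X,\mathcal V\otimes_KL)=H^i_\rig(X,\mathcal V)\otimes_KL$.
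\end{proof}

\section{Nori Theory}\label{sec:nori}

In this section, $k$ has characteristic $p$, and formal groups are taken over $k$. Let $U$ be a connected variety with a point $x\in U(k)$. Pointed torsors over $U$ under a finite $k$-group scheme $G$ have no nontrivial automorphisms, and are classified by homomorphisms $\pi_1^\rN(U,x)\to G$ \cite{NoriFG,BV}. The theory $H^\bullet_\rN$ is the cohomology of the fibered category $\FMod_X^\rN$ with fibers
\[ \FMod(\Pi_1^\rN(U))\simeq\FMod(\pi_1^\rN(U,x)); \]
see \cite[\S8]{Kweon}.

\subsection{Comparison with Flat Cohomology}

Here $k$ is algebraically closed, and $X$ is any variety. We call a formal module \emph{finite} if its underlying group scheme is finite.

\begin{lemma}\label{lem:stable}
Let $G$ be a profinite $k$-group scheme. Then $\FMod(G)$ is locally Noetherian, and its Noetherian objects are the duals of groups of finite type. An essential extension of an ind-finite module is ind-finite.
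\end{lemma}

\begin{proof}
Kernels, cokernels and filtered colimits in $\FMod(G)$ are computed in $\FC$. Let $G$ act on a commutative affine group scheme $A$. Writing the semidirect product as the limit of its algebraic quotients shows that $A$ is the limit of its equivariant algebraic quotients. These satisfy the descending chain condition, which proves the first assertion.

For the second, it suffices to show that a Noetherian module with a finite essential submodule is finite. Dually, let $A\to Q$ be an equivariant surjection with $A$ algebraic and $Q$ finite. We must find a finite $G$-stable subgroup of $A$ that surjects onto $Q$. (Without the action, this is a standard lifting property; compare \cite{Brion}.) We may replace $G$ by a finite quotient through which it acts.

The points of the maximal torus of $A$ form a divisible subgroup of $A(k)$ with torsion quotient. Hence some finite subgroup $S\subseteq A(k)$ surjects onto $Q(k)$, and we may take $S$ to be $G(k)$-stable. Let $B$ be the preimage of $F^r(S)$ under $F^r\colon A\to A^{(p^r)}$. It is finite. For large $r$, the image of $G$ in $G^{(p^r)}$ is reduced, so $B$ is $G$-stable. Also, $\ker F^r$ surjects onto $Q^0$ for large $r$. Thus $B$ surjects onto $Q$.
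\end{proof}

Restriction of formal modules is exact and preserves colimits and Noetherian objects. So $\FMod_X^\rN$ is an SC5 category. Let $\cC(U)$ consist of the finite modules. By Lemma~\ref{lem:stable}, an injective object of $\Ind\cC(U)$ is its own injective hull in $\FMod_X^\rN(U)$.

Let $U$ be connected. A finite module $M$ has a fiber $M_x$ on which $\pi_1^\rN(U,x)$ acts through a finite quotient $G$. If $P$ is the corresponding pointed $G$-torsor, we also write $M$ for the finite flat group scheme $P\times^GM_x$ over $U$. The associated fppf sheaf is an exact functor of $M$.

\begin{lemma}\label{lem:low}
The group $H^0(U_\fppf,M)$ is the group of $G$-fixed elements of $M_x(k)$. Every class in $H^1(U_\fppf,M)$ is effaceable.
\end{lemma}

\begin{proof}
Let $(P',z)$ be the pointed torsor under $M_x\rtimes G$ induced by $P$. A section of $M$ with value $m$ at $x$ is the same as an isomorphism $(P',z)\to(P',zm)$. There is at most one such isomorphism. It exists exactly when conjugation by $m$ fixes the classifying homomorphism, that is, when $G$ fixes $m$.

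An $M$-torsor $Q$ gives a lift of $P$ to a torsor under $M_x\rtimes G$. After choosing a base point, we obtain a homomorphism $\pi_1^\rN(U,x)\to M_x\rtimes G$. Let $n>0$ kill $M_x$, and let this group act on $M_x\times\mathbb Z/n$ by
\[ (m,g)\cdot(m',a)=(gm'+am,\,a). \]
This defines an extension $0\to M\to M'\to\mathbb Z/n\to0$ in $\cC(U)$ whose fiber over $1$ is $Q$. So the class of $Q$ dies in $H^1(U_\fppf,M')$.
\end{proof}

By the first assertion, flat cohomology, computed by Godement resolutions, is a comparison datum.

\begin{lemma}\label{lem:high}
For $i\ge2$, every class in $H^i(U_\fppf,M)$ is locally effaceable.
\end{lemma}

\begin{proof}
Let $R$ be the universal \'etale cover of $\cO_{U,x}$. It is a filtered colimit of finite \'etale $\cO_{U,x}$-algebras, which are Noetherian and semilocal. It suffices to show that $H^i_\fppf(R,M)=0$. Indeed, the class then dies on a finite \'etale cover $f$ of a neighborhood $V$ of $x$, so it is killed by the monomorphism $M|_V\to f_*f^*M$ in $\cC(V)$.

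Filter $M$ by the kernels of the powers of Frobenius, and filter the connected graded pieces by the images of the powers of Verschiebung. Over $R$, this reduces us to three cases: a constant group, the Frobenius kernel of a vector group, and $\mu_p$.

A constant group has no higher cohomology, because $\Spec R$ is simply connected and is an \'etale $K(\pi,1)$ \cite[Theorem~1.1]{Achinger}. A Frobenius kernel of a vector group has a two-term resolution by vector groups, so it has no cohomology in degrees $\ge2$ on an affine scheme.

Consider $\mu_p$. By the Kummer sequence, its higher direct images on the \'etale site vanish in degrees $\ge2$. Noetherian affine $\mathbb F_p$-schemes have \'etale $p$-cohomological dimension at most $1$ \cite[Exp.~X, Th\'eor\`eme~5.1]{SGA4}. Hence $H^i_\fppf(R,\mu_p)=0$ for $i\ge3$. Since $\operatorname{Pic}R=0$, we also have $H^2_\fppf(R,\mu_p)=H^2(R,\mathbb G_m)[p]$. On an affine scheme, torsion classes in $H^2(-,\mathbb G_m)$ come from Azumaya algebras \cite{Gabber}. Over a semilocal $k$-algebra, an Azumaya algebra contains an element whose reduced characteristic polynomial is separable at all closed points. This element generates a finite \'etale splitting algebra. Therefore $H^2(R,\mathbb G_m)[p]=0$.
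\end{proof}

Theorem~\ref{thm:criterion}(1) now gives the following.

\begin{theorem}[Nori to Flat Comparison]\label{thm:flat}
For every variety $X$ over an algebraically closed field of characteristic $p$, every ind-finite formal $\Pi_1^\rN(X)$-module $M$ and every $i\ge0$, the map
\[ \rD\bigl(H^i_\rN(X,\underline M)\bigr)\to H^i(X_\fppf,M) \]
is bijective.
\end{theorem}

\subsection{\texorpdfstring{The $p$-Adic Conjecture}{The p-Adic Conjecture}}

Here $k$ is any perfect field of characteristic $p$, and $X$ is smooth and geometrically connected. We use only that $\FMod_X^\rN$ is an SC4 category, which is part of the formulation of the conjecture.

The relative Frobenius $\phi\colon X\to X^{(p)}$ is a homeomorphism. Pullback of torsors along $\phi$ gives a morphism of SC4 categories, and so an exact functor $\phi^*$ on sheaves \cite[\S4.5]{Kweon}. The pullback maps
\[ \phi^*\colon H^i_\rN(X^{(p)},\mathcal N)\to H^i_\rN(X,\phi^*\mathcal N) \]
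form the unique morphism of $\delta$-functors that extends pullback of invariant sections.

\begin{proposition}\label{prop:frob}
For $M\in\FC$ and $i\ge0$, there is a morphism $\psi\colon H^i_\rN(X,\underline M)\to H^i_\rN(X^{(p)},\underline M)$ in $\FC$ with $\phi^*\circ\psi=p$.
\end{proposition}

\begin{proof}
Transport of structure along the Frobenius of $k$ sends a sheaf $\cM$ on $X$ to a sheaf $\cM^{(p)}$ on $X^{(p)}$, with $H^i_\rN(X^{(p)},\cM^{(p)})=H^i_\rN(X,\cM)^{(p)}$. Put $\Phi\cM=\phi^*\cM^{(p)}$. The functor $\Phi$ is exact.

For a torsor $P\to U$ under a finite group scheme $G$, the relative Frobenius $P\to P^{(p)}$ covers $\phi$ and is equivariant along $G\to G^{(p)}$. So the map $\Pi_1^\rN(U)\to\Pi_1^\rN(U)^{(p)}$ induced by $\phi$ is the relative Frobenius of the groupoid. Let $N$ be a formal module, dual to a flat affine group scheme $A$ over $U$ with groupoid action. It follows that $\phi^*N^{(p)}$ is dual to the Frobenius twist $A^{(p/U)}$ with the twisted action. The Verschiebung $A^{(p/U)}\to A$ is functorial and commutes with base change, so it is equivariant. Its dual defines a natural transformation $\mathrm{Fr}\colon\cM\to\Phi\cM$. On trivial modules, this is the Frobenius of the underlying formal group.

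Write $F_H$ for the Frobenius of the formal group $H^i_\rN(X,\cM)$. We claim that
\begin{equation}\label{eq:frob}
\phi^*\circ F_H=H^i(\mathrm{Fr})\colon H^i_\rN(X,\cM)\to H^i_\rN(X,\Phi\cM).
\end{equation}
Both sides are morphisms out of a universal $\delta$-functor, so it suffices to take $i=0$. In that case, \eqref{eq:frob} is the naturality of $\mathrm{Fr}$ for the map from the trivial module $H^0_\rN(X,\cM)$ to $\cM(X)$.

Since $k$ is perfect, we can write $M=M_0^{(p)}$. Let $V\colon M\to M_0$ be the Verschiebung, and put $\psi=F_H\circ H^i(V)$. Applying \eqref{eq:frob} to $\underline{M_0}$ gives $\phi^*\circ\psi=H^i(F\circ V)=p$.
\end{proof}

\begin{theorem}\label{thm:conj}
For no $M\in\FC$ do the groups \eqref{eq:candidate}, with their natural pullback maps, form a Weil cohomology theory.
\end{theorem}

\begin{proof}
Take $X=\PP^2=X^{(p)}$, and put
\[ T=\varprojlim_nH^4_\rN(\PP^2,\underline M)[p^n](k). \]
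As the Tate module of an abelian group, $T$ has no $p$-torsion and satisfies $\bigcap_np^nT=0$. The endomorphism $\phi$ of $\PP^2$ has degree $p^2$. In a Weil cohomology theory, $T[1/p]$ would be nonzero and $\phi^*$ would act on it by $p^2$. Proposition~\ref{prop:frob} would then give $p^2\psi=p$ on $T$. Hence $T=pT$, so $T=0$, a contradiction.
\end{proof}

\section{Singular Varieties}\label{sec:sing}

We treat two cases together. If $k=\mathbb C$, let $\cC(U)$ be the category of complex local systems of finite rank on $U^{\mathrm{an}}$, with sheaf cohomology. If $k=\mathbb F_p$, let $\cC(U)=\Isoc(U)$, with rigid cohomology. In both cases we take $\cT=\Ind\cC$ and write $\mathbf 1$ for the unit object.

Blow up the origin $o$ in the surface $xyz+x^4+y^4+z^4=0$. In the chart $(x,y,z)=(uz,vz,z)$, the strict transform is
\[ uv+z(u^4+v^4+1)=0, \]
which is smooth along $z=0$ in every characteristic. By symmetry, the blowup is smooth along the exceptional curve $E=\{xyz=0\}\subset\PP^2$. So $o$ is an isolated singularity of a surface in $\A^3$, and is normal. Let $X$ be a connected affine neighborhood of $o$ with no other singular point. The curve $E$ is a triangle of lines. Thus $H^1(E,\mathbf 1)$ is one-dimensional, with trivial Frobenius action when $k=\mathbb F_p$.

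The next lemma is a version of the principle, going back to Lasell--Ramachandran \cite{LR}, that linear representations of the fundamental group of a smooth variety see the loops of such a configuration only up to finite order.

\begin{lemma}\label{lem:triangle}
Let $Y$ be a smooth connected variety containing $E$, and let $N\in\cC(Y)$ be constant on $E$. Then $H^1(Y,N)\to H^1(E,N)$ is zero.
\end{lemma}

\begin{proof}
Suppose that $k=\mathbb C$. A class in $H^1(Y,N)$ is an extension $N'$ of $\mathbf 1$ by $N$. By Bakker--Brunebarbe--Tsimerman \cite[Theorem~1.3]{BBT}, there is a morphism $s$ from $Y$ to a Deligne--Mumford stack such that $N'$ is a pullback along $s$, and $s$ is constant on every connected subvariety on which $N'$ is trivial. The three lines of $E$ are simply connected, so $s$ contracts each of them. It therefore maps $E$ to one point, whose stabilizer is finite. So $N'|_E$ has finite monodromy, and the extension splits on $E$.

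Suppose that $k=\mathbb F_p$. We first reduce to the case where $N$ is an $F$-isocrystal. Choose a semisimple $S\cong F^*S$ that contains the semisimplification of $N$, and let $I$ be its injective hull in $\Ind\cC(Y)$. Then $N$ embeds in $I$, and $I\cong F^*I$. Consider the largest subobject of $I$ whose constituents occur in $S$ and whose socle length is at most that of $N$. It contains $N$ and is Frobenius-stable. It has finite length, because the groups $\Ext^1$ between simple objects are finite-dimensional by the finiteness of rigid cohomology \cite{KedFin}. Hence the sum of the Frobenius translates of $N$ in $I$ is an $F$-isocrystal. It is constant on $E$, so its $H^1$ on $E$ contains $H^1(E,N)$. We replace $N$ by this sum.

Extend scalars to $\overline{\mathbb Q}_p$, and define real weights by an isomorphism $\overline{\mathbb Q}_p\cong\mathbb C$. An overconvergent $F$-isocrystal on $Y$ has a filtration $W$ with pure graded pieces of increasing weights \cite[\S3.1]{KedComp}. If its weights are $\ge w$, then those of its $H^1$ are $\ge w+1$ \cite[Theorem~6.6.2]{KedWeil}. Let $a\in H^1(Y,N)$ be a generalized Frobenius eigenvector of weight $w$. Its image in $H^1(Y,N/W_{<w}N)$ is zero, so $a$ comes from $H^1(Y,W_{<w}N)$. But $W_{<w}N$ is constant on $E$, so for $z\in E(k)$,
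\[ H^1(E,W_{<w}N)=H^1(E,\mathbf 1)\otimes(W_{<w}N)_z \]
has weights $<w$. Thus $a$ restricts to zero on $E$.
\end{proof}

\begin{theorem}\label{thm:sing}
In both cases, the map $H^2_\cT(X,\underline{\mathbf 1})\to H^2(X,\mathbf 1)$ is not surjective.
\end{theorem}

\begin{proof}
Let $U\ni o$ be open, with blowup $\widetilde U$, and let $N\in\cC(U)$. There is an exact sequence
\[ H^1(\widetilde U,N)\longrightarrow H^1(E,\mathbf 1)\otimes N_o\xrightarrow{\ \partial\ }H^2(U,N), \]
natural in $U$ and $N$. Over $\mathbb C$, it comes from proper base change. Over $\mathbb F_p$, it comes from descent of rigid cohomology along proper covers \cite{Tsuzuki}. By Lemma~\ref{lem:triangle}, $\partial$ is injective.

Let $\beta$ generate $H^1(E,\mathbf 1)$, and put $\alpha=\partial\beta\in H^2(X,\mathbf 1)$. A monomorphism $\mathbf 1\to N$ on $U$ determines a nonzero $u\in N_o$, and sends $\alpha|_U$ to $\partial(\beta\otimes u)\ne0$. So $\alpha$ is not effaceable on any neighborhood of $o$. By Theorem~\ref{thm:criterion}(2), it is not in the image of the comparison map.
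\end{proof}

\section{Further Questions}\label{sec:questions}

\subsection*{Other Singular Comparisons}
Lemma~\ref{lem:triangle} concerns local systems of finite rank. It does not decide whether the Betti comparison \cite[Theorem~1.2]{Kweon}, which allows all modules over the topological groupoid, holds for singular varieties. In characteristic $p$, our proof of the lemma uses weights, and we have not proved Theorem~\ref{thm:sing} over an algebraically closed field.

\subsection*{Witt Covectors}
Theorem~\ref{thm:flat} covers ind-finite coefficients, and we have not computed the groups \eqref{eq:candidate} for $M=\mathrm{CW}$. Proposition~\ref{prop:frob} suggests asking whether they are the part of crystalline cohomology with slopes in $[0,1]$.

\end{document}
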